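\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{leftmargin=1.8em,label=\textup{(}\alph*\textup{)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\se}{\subseteq}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Simple modules of subregular $J$-rings]{Simple modules of subregular $J$-rings\\ in arbitrary characteristic}
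\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite dimensional simple modules of $A_K=K\otimes_\Z J_C$, where $J_C$ is the subregular $J$-ring of a Coxeter system and $K$ is an algebraically closed field of any characteristic. We determine exactly which collections of modules of the dihedral subrings arise by restriction from a simple module, and we count the parameters of the simple modules with given restrictions. The criterion consists of a connectivity condition, one rank inequality for each set of generators, and two explicit families of exceptions. As an application, we show that the list of connected Coxeter diagrams with simple modules of bounded dimension does not depend on $K$. For all other connected diagrams, we determine the set of dimensions of simple modules up to a finite set.
\end{abstract}

\maketitle

\section{Introduction}

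We study the simple modules of the subregular $J$-ring of a Coxeter system $(W,S)$. Lusztig's $J$-ring, or asymptotic Hecke algebra, has a basis $\{t_w:w\in W\}$ whose structure constants come from the Kazhdan--Lusztig basis; see \cite{Lus87} and \cite{Lus14}. The non-identity elements of $W$ with only one reduced word form a set $C$, the \emph{subregular cell}, and the corresponding basis elements span the \emph{subregular $J$-ring} $J_C$. We fix an algebraically closed field $K$ and write $A=A_K=K\otimes_\Z J_C$. All modules in this paper are finite dimensional.

Xu described the multiplication of $J_C$ combinatorially in \cite{Xu}. Dimitrov, Paquette, Wehlau and Xu then proved in \cite{DPWX} that $J_C$ is a quotient of the path algebra of the double quiver $Q$ of the Coxeter diagram $G$. For $K$ of characteristic zero, their main theorems on modules decide from $G$ whether $A$ is semisimple, whether it has finitely many simple modules, and whether the dimensions of its simple modules are bounded. In the unbounded case they construct particular simple modules of large dimension. This leaves two questions: which simple modules exist, and what happens in positive characteristic?

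Our main result, Theorem \ref{thm:main}, addresses both. Each edge of $G$ gives a dihedral subring of $A$, whose modules are classified by elementary linear algebra. Suppose that we prescribe a module for every edge. The theorem gives a necessary and sufficient condition for these modules to be the restrictions of a simple $A$-module, and it gives the number of parameters of such simple modules. The condition involves only ranks, dimensions of eigenspaces and degrees of minimal polynomials. There is no assumption on $G$ or on the characteristic, and the prescribed modules need not be semisimple.

In Theorem \ref{thm:dimensions} we deduce a sharper form of the results of \cite{DPWX} on simple modules, valid in every characteristic. For $G$ connected, let $g$ be the greatest common divisor of the sizes of the components formed by the edges of odd weight. The dimension of every $A$-module is a multiple of $g$. We show that either all simple modules have dimension at most $2$ at every vertex, or \emph{every} sufficiently large multiple $n$ of $g$ is the dimension of a simple module. In the second case the number of parameters grows quadratically with $n$. We also list the diagrams in the first case, including one family that is absent from \cite[Theorem 5.2]{DPWX}; see Remark \ref{rmk:infinite}.

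Let us compare Theorem \ref{thm:main} with earlier work. Le Bruyn and Procesi found the dimension vectors of the simple representations of a quiver without relations in \cite{LBP}. Le Bruyn \cite{LB} reduced the analogous problem for formally smooth algebras in characteristic zero to their theorem, by means of an auxiliary quiver. Buchanan, Dimitrov, Grace, Paquette, Wehlau and Xu \cite{BDG} gave an explicit numerical criterion for free products of semisimple algebras. In characteristic zero, their criterion covers $A$ when $G$ is a star with odd weights, and Le Bruyn's method can in principle be applied to any given $G$. Both approaches concern hereditary algebras, whereas $A$ has infinite global dimension already for $W$ of type $B_2$ in characteristic $2$. Arbitrary Jordan forms do appear in Gerhardt's work \cite{Ger} on generating $\mathrm{SL}_n$ by elements of prescribed conjugacy classes, and his conditions are those that we obtain for a star (Example \ref{eg:star}). On the side of the group $W$, Hu \cite{Hu} determined the irreducible representations of $\mathbf a$-value $1$ for simply laced diagrams with at most one cycle. To our knowledge, no criterion was previously available for general diagrams with non-semisimple restrictions. New exceptions occur in this generality; see Example \ref{eg:triangle}.

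Our proof replaces the Euler form by a pairing $\ip{-,-}$ that depends only on the restrictions to the edges. The necessity of the inequalities is a dimension count of the kind used by Scott \cite{Sco}, and our estimate for subrepresentations of a general representation adapts an argument of Schofield \cite{Sch}. The main difficulty is that the pairing is only subadditive on exact sequences. We overcome it by showing that a general representation which satisfies the inequalities but is not simple has an orthogonal pair of composition factors. We then use small test representations to show that such pairs occur only in the two exceptional families.

Section \ref{sec:background} recalls the quiver presentation of $J_C$ and fixes notation. We state and prove the criterion in Section \ref{sec:criterion}, and we apply it to the dimensions of simple modules in Section \ref{sec:results}.

\section{Background}\label{sec:background}

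\subsection{The Subregular $J$-ring}
Let $(W,S)$ be a Coxeter system with $S$ finite. Its diagram $G$ has an edge $\{a,b\}$ of \emph{weight} $m(a,b)$ whenever $m(a,b)\ge3$. Edges of weight $3$ are \emph{simple}, and all others, including those of weight $\infty$, are \emph{heavy}. The \emph{double quiver} $Q$ has vertex set $S$ and two opposite arrows $\gamma,\bar\gamma$ on each edge of $G$.

Define $u_n\in\Z[x]$ by $u_0=1$, $u_1=x$ and $u_n=xu_{n-1}-u_{n-2}$. Let $u_n(\gamma,\bar\gamma)$ be obtained by replacing each $x^j$ with the alternating path $\gamma\bar\gamma\gamma\cdots$ of length $j$.

\begin{thm}[{\cite[Theorem 3.6]{DPWX}}]\label{thm:presentation}
The ring $J_C$ is isomorphic to the quotient of the path algebra $\Z Q$ by the relations $u_{m-1}(\gamma,\bar\gamma)$, where $\gamma$ runs over the arrows of finite weight and $m$ is the weight of $\gamma$.
\end{thm}

Write $u_{m-1}(x)=h_m(x^2)$ for $m$ odd and $u_{m-1}(x)=xh_m(x^2)$ for $m$ even. Then $h_m$ is monic of degree $\lfloor (m-1)/2\rfloor$, and $h_m(0)=\pm1$ for $m$ odd. For instance, $h_3=x-1$, $h_4=x-2$ and $h_5=x^2-3x+1$.

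Let $M=(M_s,M_\gamma)$ be a finite dimensional representation of $Q$ over $K$. The \emph{return map} of an arrow $\gamma:a\ra b$ is
\[
\ell_\gamma=\ell_\gamma(M):=M_{\bar\gamma}\circ M_\gamma\in\End(M_a).
\]
By Theorem \ref{thm:presentation}, right $A$-modules are the same as representations of $Q$ in which each arrow $\gamma$ of finite weight $m$ satisfies
\begin{equation}\label{eq:relations}
h_m(\ell_\gamma)=0\ \text{ if $m$ is odd},\qquad M_\gamma\, h_m(\ell_\gamma)=0\ \text{ if $m$ is even}.
\end{equation}

\subsection{Quiver Representations}\label{sec:notation}
For a representation $M$ of $Q$, we write $d_s=\dim M_s$, $r_\gamma=\rk M_\gamma$ and $\supp M=\{s:d_s\neq0\}$. We call $\gamma$ \emph{scalar} if $\ell_\gamma$ is a multiple of the identity, possibly zero. For an edge $e=\{a,b\}$ with arrows $\gamma,\bar\gamma$, let $\mu_e$ be the largest dimension of an eigenspace of $\ell_\gamma$ for a nonzero eigenvalue, with $\mu_e=0$ if there is none. This number is the same for $\ell_{\bar\gamma}$. Set
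\[
\rho_e=\min\{r_\gamma+r_{\bar\gamma},\ d_a+d_b-\mu_e\}.
\]

Let $Q_M$ be the quiver with vertex set $\supp M$ and arrows $\{\gamma:M_\gamma\ne0\}$. Let $G_M$ be the graph on $\supp M$ whose edges are those carrying at least one arrow of $Q_M$. If $M$ is simple, then $Q_M$ is strongly connected. The converse holds if $M$ is nonzero and \emph{thin}, meaning that $d_s\le1$ for all $s$.

The \emph{dual} $M^*$ has the spaces $(M_s)^*$ and assigns to $\gamma$ the transpose of $M_{\bar\gamma}$. Duality exchanges subrepresentations with quotients and $r_\gamma$ with $r_{\bar\gamma}$. It transposes each $\ell_\gamma$, and it preserves $G_M$ and each $\rho_e$.

Let $M|_e$ be the restriction of $M$ to the two vertices and two arrows of an edge $e$. Two representations $M,N$ are \emph{locally isomorphic} if they have the same dimension vector and $M|_e\cong N|_e$ for all $e$. All the numbers and graphs defined above are invariant under local isomorphism, as are the conditions \eqref{eq:relations}. Any representations of the individual edges whose dimensions agree at common vertices can be assembled into a representation of $Q$.

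The representations on the spaces $M_s$ that are locally isomorphic to $M$ form the irreducible variety
\[
\calx(M)=\prod_{e=\{a,b\}}\bigl(\GL(M_a)\times\GL(M_b)\bigr)\cdot M|_e .
\]
The simple representations form an open subset of $\calx(M)$, on which every orbit of $\prod_s\GL(M_s)$ has dimension $\sum_s d_s^2-1$. If this subset is nonempty, we call $\dim\calx(M)-(\sum_sd_s^2-1)$ its \emph{number of parameters}.

\subsection{Representations of an Edge}
Fix an edge $e$ with arrows $\gamma:a\ra b$ and $\bar\gamma$. For $\lambda\in K$, let $L_\gamma(\lambda)$ be the representation of $e$ with $K$ at both vertices, in which $\gamma$ acts by $1$ and $\bar\gamma$ by $\lambda$. The simple representations of $e$ are the one dimensional representations $S(a)$, $S(b)$ and the $L_\gamma(\lambda)\cong L_{\bar\gamma}(\lambda)$ with $\lambda\ne0$. By Fitting's lemma and the Jordan normal form, every indecomposable representation of $e$ is uniserial and is determined by its top and its length. In particular, a representation of $e$ has only finitely many subrepresentations up to isomorphism.

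We write $\hom$ for $\dim\Hom$. Directly from the definitions,
\begin{equation}\label{eq:homL}
\hom(L_\gamma(\lambda),N|_e)=\dim\ker(\ell_\gamma(N)-\lambda).
\end{equation}

\begin{lemma}\label{lem:subquotients}
Let $M$ be a representation of $Q$.
\begin{enumerate}
\item If $M_\gamma\ne0$, then some $L_\gamma(\lambda)$ is a subquotient of $M|_e$.
\item If $\gamma$ is not scalar in $M$, then there are a subquotient $R$ of $M|_e$ and a quadratic polynomial $f$ such that $\dim R_a=2$, $R_b\ne0$, and $\hom(R,N|_e)\le\dim\ker f(\ell_\gamma(N))$ for all $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ act on $M_a$ by $\ell_\gamma$ and on $M_b$ by $\ell_{\bar\gamma}$. A vector $v\in M_a$ generates the subrepresentation $(V,M_\gamma V)$ of $M|_e$, where $V=K[x]v$. For $f\in K[x]$, this has the quotient $R=(V/fV,\ M_\gamma V/fM_\gamma V)$. The class of $v$ generates $R$ and is killed by $f$, so $\hom(R,N|_e)\le\dim\ker f(\ell_\gamma(N))$.

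For (a), take $v$ with $M_\gamma v\neq0$, and let $f=x-\lambda$ divide the minimal polynomial of $x$ on $M_\gamma V$. For (b), take $v\neq 0$ that is not an eigenvector, and let $f$ be a quadratic divisor of the minimal polynomial of $x$ on $V$. Then $x$ acts on $R_a$ by a nonzero map, so $R_b\ne0$.
\end{proof}

\section{A Criterion for Simplicity}\label{sec:criterion}

The results of this section hold for all representations of $Q$. Since \eqref{eq:relations} is invariant under local isomorphism, they apply in particular to $A$-modules.

\subsection{Statement of Results}

\begin{definition}\label{def:admissible}
A nonzero representation $M$ is \emph{admissible} if $Q_M$ is strongly connected and every subset $X\se S$ satisfies
\begin{equation}\label{eq:cut}
\sum_{s\in X}d_s\ \le\ \sum_{e\se X}\rho_e+\min\Bigl\{\sum_{\gamma\text{ leaves }X}r_\gamma,\ \sum_{\gamma\text{ enters }X}r_\gamma\Bigr\}.
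\end{equation}
\end{definition}

A \emph{spine} in a tree is a path $w_1,v_1,\dots,v_2,w_2$ of distinct vertices, except that we allow $v_1=v_2$. Its \emph{end arrows} are $\gamma_1:v_1\ra w_1$ and $\gamma_2:v_2\ra w_2$, its \emph{end edges} are the two edges carrying them, and its other edges are \emph{inner}.

\begin{definition}\label{def:shapes}
Let $M$ be a representation with $G_M$ connected.
\begin{enumerate}
\item $M$ has \emph{shape $\tilde A$} if we can choose a scalar arrow on each edge of $G_M$ so that every vertex of $G_M$ is the target of exactly one chosen arrow. In this case $G_M$ has exactly one cycle.
\item $M$ has \emph{shape $\tilde D$} if $G_M$ is a tree and has a spine such that $\ell_{\gamma_1}$ and $\ell_{\gamma_2}$ each satisfy a quadratic polynomial, and both arrows on every edge of $G_M$ other than the end edges are scalar.
\end{enumerate}
\end{definition}

Admissibility and both shapes are preserved by local isomorphism and by duality. The thin case was settled in Section \ref{sec:notation}, and our main theorem settles all others.

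\begin{thm}\label{thm:main}
Let $K$ be an algebraically closed field, and let $M$ be a representation of $Q$ that is not thin. Then $M$ is locally isomorphic to a simple representation if and only if all of the following hold:
\begin{enumerate}
\item $M$ is admissible;
\item $M$ does not have shape $\tilde A$;
\item if $M$ has shape $\tilde D$, then $d_s\le2$ for all $s$.
\end{enumerate}
In this case the simple representations form a dense open subset of $\calx(M)$, and their number of parameters is
\begin{equation}\label{eq:parameters}
1+\sum_{s\in S}(\deg_G s-1)\,d_s^2-\sum_e\dim\End(M|_e).
\end{equation}
Moreover, \textup{(b)} and \textup{(c)} follow from \textup{(a)} if the inequality \eqref{eq:cut} is strict for $X=\supp M$.
\end{thm}

When all weights are finite, each dimension vector carries only finitely many local isomorphism classes of $A$-modules. The theorem therefore also determines the dimension vectors of the simple $A$-modules.

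\begin{example}\label{eg:star}
Let $G$ be a star with $k$ edges, and suppose that all maps of $M$ are invertible and of size $d\ge2$. This holds for every non-thin $A$-module if the weights are odd. Then $\rho_e=2d-\mu_e\ge d$, and the only nontrivial inequality is the one for $X=S$, namely $\sum_e\mu_e\le(k-1)d$. The exceptions occur when $d\ge3$ and exactly two of the return maps at the centre are not scalar, both being quadratic. These are the conditions familiar from \cite{BDG} and \cite{Ger}.
\end{example}

\begin{example}\label{eg:triangle}
Let $G$ be a triangle with all weights $4$, oriented cyclically. For each arrow $\gamma:a\ra b$ of the orientation, let $P_\gamma$ have $K[x]/(x(x-2))$ at $a$ and $K[x]/(x-2)$ at $b$, with $\gamma$ the projection and $\bar\gamma$ multiplication by $x$. Assemble an $A$-module $M$ from the representations $P_\gamma\oplus S(b)$. In every characteristic we have $d_s=2$, $r_\gamma=r_{\bar\gamma}=1$, $\rho_e=2$ and $\dim\End(M|_e)=3$. Thus $M$ is admissible and \eqref{eq:parameters} equals $4$.

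If $\operatorname{char}K\ne2$, no arrow is scalar, and we obtain a four-parameter family of simple modules. If $\operatorname{char}K=2$, then $\ell_{\bar\gamma}=0$ on each edge. So $M$ has shape $\tilde A$, and $\calx(M)$ contains no simple module.
\end{example}

\subsection{A Pairing on Representations}
Let $N,M$ have dimension vectors $(n_s),(d_s)$. For an edge $e=\{a,b\}$, set
\[
\nu_e(N,M)=n_ad_a+n_bd_b-\hom(N|_e,M|_e),
\]
and define
\[
\ip{N,M}=\sum_{s}n_sd_s-\sum_e\nu_e(N,M).
\]
The pairing depends only on the local isomorphism classes of $N$ and $M$. It is additive on direct sums, and $\ip{N,M}=\ip{M^*,N^*}$. Since $\Hom$ is left exact, every subrepresentation $N'\se N$ satisfies
\begin{equation}\label{eq:subadditive}
\ip{N,M}\le\ip{N',M}+\ip{N/N',M}.
\end{equation}
The space $\Hom(N,M)$ is the intersection in $\bigoplus_s\Hom(N_s,M_s)$ of subspaces of codimensions $\nu_e(N,M)$, so
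\begin{equation}\label{eq:hombound}
\hom(N,M)\ge\ip{N,M}.
\end{equation}
The orbit of $M|_e$ has dimension $\nu_e(M,M)$, so
\begin{equation}\label{eq:dimX}
\dim\calx(M)=\sum_sd_s^2-\ip{M,M}.
\end{equation}
Finally, if $\gamma:a\ra b$ lies on $e$, then \eqref{eq:homL} gives
\begin{equation}\label{eq:nuL}
\nu_e(L_\gamma(\lambda),M)=d_b+\rk(\ell_\gamma-\lambda).
\end{equation}

For $X\se S$, put
\[
\Delta_M(X)=\sum_{s\in X}d_s-\sum_{e\se X}\rho_e-\sum_{\gamma\text{ leaves }X}r_\gamma .
\]
Then \eqref{eq:cut} says that $\Delta_M(X)\le0$ and $\Delta_{M^*}(X)\le0$.

\begin{lemma}\label{lem:levels}
Let $M$ be a representation.
\begin{enumerate}
\item The maximum of $\ip{Y,M}$ over the thin representations $Y$ with support $X$ is $\Delta_M(X)$.
\item For every $Y$ we have $\ip{Y,M}\le\sum_{j\ge1}\Delta_M(X_j)$, where $X_j=\{s:\dim Y_s\ge j\}$.
\item If $M$ is admissible, then $\ip{Y,M}\le0$ and $\ip{M,Y}\le0$ for every $Y$.
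\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may minimize $\nu_e(Y,M)$ one edge at a time. Let $\gamma:a\ra b$ lie on $e$. If $a\in X$ and $b\notin X$, then $Y|_e=S(a)$ and $\nu_e=r_\gamma$. Suppose that $a,b\in X$. The choice $S(a)\oplus S(b)$ gives $r_\gamma+r_{\bar\gamma}$. By \eqref{eq:nuL}, the best choice of $L_\gamma(\lambda)$ with $\lambda\ne0$ gives $d_a+d_b-\mu_e$. The choice $L_\gamma(0)$ gives $d_b+\rk\ell_\gamma$, which is at least $r_\gamma+r_{\bar\gamma}$ by Sylvester's inequality, and likewise for $L_{\bar\gamma}(0)$. So the minimum is $\rho_e$.

(b) Replacing each $Y|_e$ by the sum of its composition factors does not decrease $\ip{Y,M}$, so we may assume that every $Y|_e$ is semisimple. Then $Y|_e$ has a thin summand with support $e\cap X_1$. Hence $Y$ is locally isomorphic to $Y'\oplus Y''$, where $Y'$ is thin with support $X_1$. Apply (a) to $Y'$ and induction to $Y''$.

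(c) This follows from (b) and duality.
\end{proof}

\begin{lemma}\label{lem:simple}
Let $T$ be simple. If $T$ is not admissible, then $T$ is thin and $\ip{T,T}=1$.
\end{lemma}

\begin{proof}
After dualizing if necessary, Lemma \ref{lem:levels}(a) gives a thin $Y$ with $\ip{Y,T}>0$. By \eqref{eq:hombound}, every simple representation in $\calx(T)$ is a quotient of $Y$. So $T$ is thin, and the simple representations in $\calx(T)$ form finitely many orbits. One of these orbits is dense, and \eqref{eq:dimX} gives $\ip{T,T}=1$.
\end{proof}

\subsection{General Representations}

\begin{prop}\label{prop:general}
Every representation is locally isomorphic to a representation $M$ such that $\ip{N,M}\ge\ip{N,N}$ for all subrepresentations $N$ of $M$, and $\ip{M,N}\ge\ip{N,N}$ for all quotients $N$ of $M$.
\end{prop}

\begin{proof}
Fix $M$ and a representation $N$ with dimension vector $(n_s)$. Let $\mathcal Z\se\calx(M)$ be the set of points having a subrepresentation locally isomorphic to $N$, and suppose that $\mathcal Z\neq\emptyset$. We bound its codimension.

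Fix subspaces $V_s\se M_s$ of dimension $n_s$. For $e=\{a,b\}$, let $\Gamma_e$ be the set of subrepresentations of $M|_e$ isomorphic to $N|_e$, viewed in a product of two Grassmannians. It is the image of the nonempty open set of injective maps in $\Hom(N|_e,M|_e)$, and the fibres are copies of $\operatorname{Aut}(N|_e)$. So its codimension is
\[
n_a(d_a-n_a)+n_b(d_b-n_b)-\hom(N|_e,M|_e)+\hom(N|_e,N|_e),
\]
which equals $\nu_e(N,M)-\nu_e(N,N)$.

Let $F_e$ be the set of points in the orbit of $M|_e$ for which $(V_a,V_b)$ is a subrepresentation isomorphic to $N|_e$. The sets $F_e$ and $\Gamma_e$ have the same preimage in $\GL(M_a)\times\GL(M_b)$ under the orbit maps $h\mapsto h\cdot M|_e$ and $h\mapsto h^{-1}(V_a,V_b)$. Hence they have the same codimension.

Now $\mathcal Z$ is the union of the translates of $\prod_eF_e$ under $\prod_s\GL(M_s)$. The product $\prod_eF_e$ is preserved by the stabilizer of the subspaces $V_s$, a subgroup of codimension $\sum_sn_s(d_s-n_s)$. Therefore
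\[
\operatorname{codim}\mathcal Z\ \ge\ \sum_e\bigl(\nu_e(N,M)-\nu_e(N,N)\bigr)-\sum_sn_s(d_s-n_s)=\ip{N,N}-\ip{N,M}.
\]
Only finitely many local isomorphism classes of $N$ give $\mathcal Z\ne\emptyset$. So the condition on subrepresentations holds on a dense open subset of $\calx(M)$. By duality, so does the condition on quotients.
\end{proof}

\subsection{The Exceptional Shapes}
We begin with two lemmas on trees. If $G_M$ is a tree and $\gamma:p\ra c$ lies on an edge $e$ of $G_M$, let $B_\gamma$ be the component of $G_M-e$ containing $c$.

\begin{lemma}\label{lem:branch}
Let $M$ be admissible with $G_M$ a tree, and let $\gamma:p\ra c$ lie on an edge $e$ of $G_M$. Suppose that all arrows on $B_\gamma$ pointing away from $c$ are scalar.
\begin{enumerate}
\item For each arrow $\delta$ on $B_\gamma$, the restriction of $M$ to the edge of $\delta$ is isomorphic to $L_\delta(\lambda)^{\oplus d_c}$ for some $\lambda\ne0$.
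\item We have $r_\gamma=r_{\bar\gamma}=d_c$.
\item If $\gamma$ is scalar, then $M|_e\cong L_\gamma(\lambda)^{\oplus d_c}$ for some $\lambda\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|B_\gamma|$. Part (a) follows from (a) and (c) for the arrows of $B_\gamma$ with source $c$. By (a), all vertices of $B_\gamma$ have dimension $d_c$, and all its edges have $\rho=d_c$. So \eqref{eq:cut} for the vertex set of $B_\gamma$ reads $d_c\le\min\{r_\gamma,r_{\bar\gamma}\}$, which gives (b). Thus $M_\gamma$ is surjective, $M_{\bar\gamma}$ is injective, and $\ell_\gamma\ne0$. If $\gamma$ is scalar, then $M_\gamma$ is also injective, and (c) follows.
\end{proof}

\begin{lemma}\label{lem:spine}
If $M$ is admissible and $G_M$ is a tree, then $G_M$ has a spine whose two end arrows are not scalar.
\end{lemma}

\begin{proof}
Suppose that there is no such spine. By \eqref{eq:cut}, the tree $G_M$ has at least one edge. Choose a non-scalar arrow $\gamma$ on $G_M$ with $B_\gamma$ minimal, or any arrow on $G_M$ if all are scalar. Let $e$ be its edge. Lemma \ref{lem:branch} applies to $\gamma$ by minimality, and to $\bar\gamma$ by our supposition. Hence all vertices of $G_M$ have the same dimension $d$, and $\rho=d$ on all its edges other than $e$. Moreover, $M_\gamma$ and $M_{\bar\gamma}$ are invertible, so $\rho_e<2d$. For $X=\supp M$, however, \eqref{eq:cut} reads $|X|d\le(|X|-2)d+\rho_e$, a contradiction.
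\end{proof}

\begin{prop}\label{prop:exceptional}
Let $T$ be simple and admissible, with dimension vector $(d_s)$. If $T$ has shape $\tilde A$, then $T$ is thin. If $T$ has shape $\tilde D$, then $d_s\le2$ for all $s$. In both cases $\ip{T,T}=0$.
\end{prop}

\begin{proof}
Suppose first that $T$ has shape $\tilde A$. Let $\beta_s:p(s)\ra s$ be the chosen arrows, and let $\ell_{\beta_s}=\lambda_s$. These arrows form a directed cycle together with trees directed away from it. Fix a vertex $v$ on the cycle, let $H\in\End(T_v)$ be the composite around the cycle, and let $z_v$ be an eigenvector of $H$. Define $z_s=T_{\beta_s}z_{p(s)}$ recursively for $s\ne v$. Then
\[
T_{\beta_v}z_{p(v)}=Hz_v,\qquad T_{\bar\beta_s}z_s=\lambda_sz_{p(s)}\ \ (s\ne v),\qquad T_{\bar\beta_v}Hz_v=\lambda_vz_{p(v)}.
\]
So the spaces $Kz_s$ form a subrepresentation as soon as $T_{\bar\beta_v}z_v\in Kz_{p(v)}$.

If $\lambda_s\ne0$ for all $s$ on the cycle, then $H$ is injective and this condition holds. Otherwise, choose $v$ on the cycle with $\lambda_v=0$. After replacing $T$ by $T^*$ if necessary, we have $T_{\beta_v}\ne0$. The space $\im T_{\beta_v}$ is $H$-stable and is killed by $T_{\bar\beta_v}$, so we may choose $z_v$ in it. In either case $T$ has a nonzero thin subrepresentation, hence is thin. Then $\nu_e(T,T)$ is $1$ on the edges of $G_T$ and $0$ on all other edges. Since $G_T$ has as many edges as vertices, $\ip{T,T}=0$.

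Now suppose that $T$ has shape $\tilde D$. By Lemma \ref{lem:spine}, the end arrows $\gamma_1,\gamma_2$ are not scalar. Let $I$ be the set of vertices on the path from $v_1$ to $v_2$, and fix $s\in I$. Let $F_i:T_s\ra T_{v_i}$ and $F_i':T_{v_i}\ra T_s$ be the composites along this path, and put $x_i=F_i'\ell_{\gamma_i}F_i$. The maps $F_i'F_i$ and $F_iF_i'$ are scalars and $\ell_{\gamma_i}$ is quadratic. Hence $K+Kx_i$ is an algebra containing $F_i'\ell_{\gamma_i}^jF_i$ for all $j$.

Consider a closed walk at $s$ in $G_T$. Deleting a backtrack on an edge other than an end edge changes its action only by a scalar factor. A closed walk with no such backtrack stays on the spine and turns only on the end edges, so it acts by a product of maps $F_i'\ell_{\gamma_i}^jF_i$. Since $T$ is simple, it follows that $T_s$ has no proper nonzero subspace stable under $x_1$ and $x_2$. But if $z$ is an eigenvector of $x_1+x_2$, then $Kz+Kx_1z=Kz+Kx_2z$ is stable under both. So $d_s\le2$ for $s\in I$. Lemma \ref{lem:branch} then gives $d_s\le 2$ at all other vertices.

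It remains to compute $\ip{T,T}$. We have $d_{v_1}=2$, since $\gamma_1$ is not scalar. Let $\gamma:a\ra b$ lie on an inner edge $e$, with $d_a=2$ and $\ell_\gamma=\lambda$. Both $T_\gamma$ and $T_{\bar\gamma}$ are nonzero, because $Q_T$ is strongly connected and $G_T$ is a tree. If $\lambda\ne0$, then $T_\gamma$ is injective. If $\lambda=0$, then $0\ne\im T_\gamma\se\ker T_{\bar\gamma}\ne T_b$, and the scalar $\ell_{\bar\gamma}$ is zero. In both cases $d_b=2$ and $T|_e\cong L_\gamma(\lambda)\oplus L_{\bar\gamma}(\lambda)$. Thus $d_s=2$ on $I$, and $\nu_e(T,T)=4$ on each inner edge by \eqref{eq:nuL}.

On the end edge $\{v_i,w_i\}$, the identity and $(\ell_{\gamma_i},\ell_{\bar\gamma_i})$ are independent endomorphisms, so $\nu_e(T,T)\le2+d_{w_i}^2$. On an edge of $G_T$ off the spine, Lemma \ref{lem:branch} gives $\nu_e(T,T)=d_c^2$, where $c$ is the endpoint farther from the spine. Summing, we get $\sum_e\nu_e(T,T)\le\sum_sd_s^2$, so $\ip{T,T}\ge0$. Lemma \ref{lem:levels}(c) gives the reverse inequality.
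\end{proof}

\subsection{Orthogonal Pairs}
If $N$ is admissible, then the function $\ip{-,N}$ is never positive. Its zeros are therefore maxima, and we exploit this as follows.

\begin{lemma}\label{lem:orthogonal}
Let $N$ be admissible, and let $U$ satisfy $\ip{U,N}=0$.
\begin{enumerate}
\item Suppose that $\supp Y\se\supp U$ and that each $Y|_e$ is a subquotient of a direct sum of copies of $U|_e$. Then $\ip{Y,N}=0$.
\item If $\gamma:a\ra b$ satisfies $U_\gamma\ne0$ and $N_b\ne0$, then $\gamma$ lies on an edge of $G_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $k$ such that $\dim Y_s\le k\dim U_s$ for all $s$ and such that for each $e$ we have $Y|_e\cong V_e/V_e'$ with $V_e'\se V_e\se U^{\oplus k}|_e$. The representations $V_e'\oplus(U^{\oplus k}|_e/V_e)$ assemble into a representation $Y'$ with $\dim Y'_s=k\dim U_s-\dim Y_s$. Left exactness of $\Hom$ on each edge gives
\[
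0=\ip{U^{\oplus k},N}\le\ip{Y,N}+\ip{Y',N}.
\]
Both terms on the right are at most $0$, so both vanish.

(b) If not, then $N_\gamma=0$ and $N_{\bar\gamma}=0$. For the edge $e$ of $\gamma$ we then have
\[
\hom(U|_e,N|_e)=\dim N_a\cdot\dim\coker U_{\bar\gamma}+\dim N_b\cdot\dim\coker U_\gamma .
\]
Replacing $U_\gamma$ by $0$ would increase this number and make $\ip{U,N}$ positive.
\end{proof}

\begin{prop}\label{prop:orthogonal}
Let $U$ and $N$ be admissible representations whose supports intersect, and suppose that $\ip{U,N}=0$. Then $G_U=G_N$, and each of $U$ and $N$ has shape $\tilde A$ or $\tilde D$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:orthogonal}(b), an arrow of $Q_U$ that ends in $\supp N$ lies on $G_N$, and so also starts in $\supp N$. Since $Q_U$ is strongly connected, $G_U\se G_N$. The hypotheses also hold for the pair $(N^*,U^*)$. Hence $G_U=G_N$, and it suffices to find the shape of $N$.

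Let $(d_s)$ be the dimension vector of $N$. We shall assemble a test representation $Y$ with the same support as $U$ from subquotients given by Lemma \ref{lem:subquotients} for $U$, using zero maps on the edges outside $G_U$. Lemma \ref{lem:orthogonal}(a) will then give
\begin{equation}\label{eq:test}
\sum_{e\in G_N}\nu_e(Y,N)=\sum_sy_sd_s,\qquad\text{where } y_s=\dim Y_s.
\end{equation}

\emph{Case 1: $G_U$ is not a tree.} Then $Q_U$ contains a directed cycle of length at least $3$. This is clear if the reverse of every arrow of $Q_U$ is in $Q_U$. Otherwise, take an arrow whose reverse is missing and close it up by a shortest path. For $s$ on this cycle, let $\beta_s$ be the arrow of the cycle with target $s$. For every other $s\in\supp U$, let $\beta_s$ be the last arrow of a shortest path in $Q_U$ from the cycle to $s$. The arrows $\beta_s$ lie on distinct edges.

We take $Y$ thin. On the edge of $\beta_s$, use a subquotient $L_{\beta_s}(\lambda_s)$. On any other edge of $G_U$, use a subquotient $L_\gamma(\lambda)$ for an arrow $\gamma$ with $U_\gamma\ne0$. By \eqref{eq:nuL}, the edge of $\beta_s$ contributes $d_s+\rk(\ell_{\beta_s}(N)-\lambda_s)$ to the left side of \eqref{eq:test}, and any other edge contributes a positive number. So there are no other edges, and each $\beta_s$ is scalar in $N$. Thus $N$ has shape $\tilde A$.

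\emph{Case 2: $G_U$ is a tree.} Then $U_\gamma\ne0$ for all arrows $\gamma$ on $G_U$. By Lemma \ref{lem:spine}, there is a spine whose end arrows $\gamma_i:v_i\ra w_i$ are not scalar in $U$. Let $I$ be the set of vertices on the path from $v_1$ to $v_2$. We set $y_s=2$ for $s\in I$ and define $Y$ edge by edge.
\begin{enumerate}
\item[(i)] On the end edge $\{v_i,w_i\}$, use the subquotient $R$ from Lemma \ref{lem:subquotients}(b), with quadratic polynomial $f_i$. Then $y_{w_i}>0$ and $\nu_e(Y,N)\ge d_{v_i}+y_{w_i}d_{w_i}$. Equality forces $f_i(\ell_{\gamma_i}(N))=0$.
\item[(ii)] On an inner edge $\{a,b\}$, use a sum $L_\gamma(\lambda)\oplus L_{\bar\gamma}(\lambda')$ of two subquotients. By \eqref{eq:nuL}, $\nu_e(Y,N)\ge d_a+d_b$. Equality forces both arrows to be scalar in $N$.
\item[(iii)] Treat the remaining edges in order of distance from the spine. If $\gamma:p\ra c$ points away from the spine, use $y_p$ copies of a subquotient $L_\gamma(\lambda)$, so that $y_c=y_p>0$. By \eqref{eq:nuL}, $\nu_e(Y,N)\ge y_cd_c$. Equality forces $\gamma$ to be scalar in $N$.
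\end{enumerate}
For each $s\in I$, the term $d_s$ occurs exactly twice in these lower bounds. So the bounds add up to $\sum_sy_sd_s$, and by \eqref{eq:test} they are all equalities. By Lemma \ref{lem:branch}(c), the arrows $\bar\gamma$ in (iii) are scalar in $N$ as well. Thus $N$ has shape $\tilde D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $M$ is locally isomorphic to a simple representation. Then (a) holds by Lemma \ref{lem:simple}, and (b) and (c) hold by Proposition \ref{prop:exceptional}. The simple representations are open and dense in the irreducible variety $\calx(M)$. By \eqref{eq:dimX}, their number of parameters is $1-\ip{M,M}$, which is \eqref{eq:parameters}.

Now suppose that $M$ is admissible but not locally isomorphic to a simple representation. We show that (b) or (c) fails and that \eqref{eq:cut} is an equality for $X=\supp M$. This will prove the remaining assertions.

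We may assume that $M$ has the properties in Proposition \ref{prop:general}. Let $T=M/U$ be a simple quotient. Then $U\ne0$, and we let $T'$ be a simple subrepresentation of $U$. By Proposition \ref{prop:general} and Lemma \ref{lem:levels}(c),
\[
\ip{T,T}\le\ip{M,T}\le0,\qquad \ip{T',T'}\le\ip{T',M}\le0 .
\]
So $T$ and $T'$ are admissible by Lemma \ref{lem:simple}. Using \eqref{eq:subadditive} and the admissibility of $T$, we obtain
\[
\ip{T,T}\le\ip{M,T}\le\ip{U,T}+\ip{T,T}\le\ip{T,T}.
\]
Hence
\begin{equation}\label{eq:squeeze}
\ip{U,T}=0\qquad\text{and}\qquad\ip{M,T}=\ip{T,T}.
\end{equation}

We claim that $\supp T=\supp M$. Otherwise, the strongly connected quiver $Q_M$ has an arrow $\gamma:a\ra b$ with $T_a=0$ and $T_b\ne0$. Then $U_a=M_a$, so $U_\gamma\ne0$. By Lemma \ref{lem:orthogonal}(b), $\gamma$ lies on $G_T$, which contradicts $T_a=0$.

In particular, the supports of $T'$ and $T$ intersect. By Lemma \ref{lem:orthogonal}(a), $\ip{T',T}=0$. Proposition \ref{prop:orthogonal} now shows that $G_{T'}=G_T$ and that $T$ has shape $\tilde A$ or $\tilde D$. So $\ip{T,T}=0$ by Proposition \ref{prop:exceptional}, and $\ip{M,T}=0$ by \eqref{eq:squeeze}. Applying Proposition \ref{prop:orthogonal} to the pair $(M,T)$, we conclude that $G_M=G_T$ and that $M$ has shape $\tilde A$ or $\tilde D$.

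If $M$ has shape $\tilde A$, then (b) fails. If $M$ has shape $\tilde D$, then $G_T$ is a tree, and Lemma \ref{lem:spine} gives a vertex $s$ with $\dim T_s\ge2$. Since $T'_s\ne0$, we get $d_s\ge3$, and (c) fails.

Finally, $\ip{T^*,M^*}=0$ and $\supp T^*=\supp M$. Lemma \ref{lem:levels}(b) therefore forces $\Delta_{M^*}(\supp M)=0$, which is equality in \eqref{eq:cut} for $X=\supp M$. \qed

\section{Dimensions of Simple Modules}\label{sec:results}

\subsection{Results}
In this section $G$ is connected. This is no loss of generality, since $A$ is the product of the algebras attached to the components of $G$. An \emph{odd component} is a connected component of the graph on $S$ formed by the edges of finite odd weight. Let $g$ be the greatest common divisor of the numbers of vertices in the odd components.

\begin{thm}\label{thm:dimensions}
Let $K$ be an algebraically closed field of any characteristic.
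\begin{enumerate}
\item If $G$ is a tree with at most one heavy edge, or if $G$ has exactly one cycle and no heavy edge, then every simple $A$-module is thin.
\item If $G$ is a tree with exactly two heavy edges, each of weight $4$ or $5$, then every simple $A$-module has $d_s\le2$ for all $s$. Infinitely many of the simple modules are not thin.
\item For every other $G$, there are constants $n_0$ and $\varepsilon>0$ with the following property. For $n\ge n_0$, there is a simple $A$-module of dimension $n$ if and only if $g$ divides $n$. In that case there is a family of such modules with at least $\varepsilon n^2$ parameters.
\end{enumerate}
Moreover, $A$ has finitely many simple modules if and only if $G$ is a tree with at most one heavy edge and no edge of infinite weight.
\end{thm}

\begin{remark}\label{rmk:infinite}
Part (a) includes the trees whose only heavy edge has weight $\infty$. These are missing from the list of bounded cases in the version of \cite[Theorem 5.2]{DPWX} that we cite. For example, the infinite dihedral group has $A=KQ$, whose simple modules have dimension at most $2$.
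\end{remark}

\subsection{Proofs}
For (b) and (c) we construct one module $N$ whose inequalities we can control. Assume for the construction that $G$ is not as in (a) and that all weights are finite.

Repeatedly delete from $G$ any leaf attached by a simple edge, and call the resulting graph $G_1$. It has at least three vertices, and its leaves are attached by heavy edges. Deleting these leaves gives a nonempty connected graph $G_0$, the \emph{core}. Each component of $G\setminus G_0$ is a tree with only simple edges, which we call a \emph{branch}. It is joined to the core by a single edge, its \emph{stem}. The edges of $G_1$ are the core edges and the heavy stems, and every core vertex has degree at least $2$ in $G_1$.

Let $\gamma:a\ra b$ have weight $m$, and put $q=\lfloor(m-1)/2\rfloor$ and $\kappa=\lfloor m/2\rfloor$. Define a representation $P_\gamma$ of the edge of $\gamma$ as follows. At $b$ it is $K[x]/(h_m)$. At $a$ it is $K[x]/(h_m)$ for $m$ odd and $K[x]/(xh_m)$ for $m$ even. The arrow $\gamma$ acts by the projection and $\bar\gamma$ by multiplication by $x$. Then $P_\gamma$ satisfies \eqref{eq:relations} and has dimensions $(\kappa,q)$, where $\kappa+q=m-1$. Both maps have rank $q$, and all eigenspaces of the return maps are one dimensional.

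Choose $D>0$ divisible by $m-1$ for each core edge and by $\kappa$ for each stem. Let $N$ be the $A$-module with dimension $D$ at each core vertex that is assembled from
\begin{itemize}
\item $(P_\gamma\oplus P_{\bar\gamma})^{\oplus D/(m-1)}$ on each core edge;
\item $P_\gamma^{\oplus D/\kappa}$ on each stem, where $\gamma:p\ra c$ points away from the core;
\item identity maps on the edges of each branch.
\end{itemize}
We have $Q_N=Q$ and $r_\gamma=r_{\bar\gamma}$ for all $\gamma$. On a core edge, $r_\gamma=2qD/(m-1)$ and $\mu_e\le 2D/(m-1)$, so
\begin{equation}\label{eq:core}
r_\gamma\ge\tfrac23D,\qquad\rho_e\ge\Bigl(2-\frac2{m-1}\Bigr)D .
\end{equation}
On a stem, $r_\gamma=d_c=qD/\kappa$ and $\mu_e\le D/\kappa$, so
\begin{equation}\label{eq:stem}
r_\gamma\ge\Bigl(1-\frac1\kappa\Bigr)D,\qquad\rho_e-d_c\ge\Bigl(1-\frac1\kappa\Bigr)D .
\end{equation}

Call an $A$-module \emph{balanced} if $r_\gamma=r_{\bar\gamma}$ for all arrows and $r_\gamma=d_c$ for each stem $\gamma:p\ra c$. The module $N$ is balanced, and direct sums of balanced modules are balanced. A balanced module $M$ has $\Delta_M=\Delta_{M^*}$.

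\begin{lemma}\label{lem:construction}
Let $X\se S$.
\begin{enumerate}
\item If $X$ does not meet the core, then $\Delta_M(X)\le0$ for every balanced $M$.
\item If $X$ meets the core, then $\Delta_N(X)\le0$. The inequality is strict if $G$ is as in Theorem \ref{thm:dimensions}\textup{(c)}.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Delta$ is additive over the components of the subgraph induced on $X$. So we may assume that $X$ is connected.

(a) The set $X$ lies in one branch. On that branch all maps are invertible and of a common size $d_c$, and each edge has $\rho_e=d_c$. The arrow leaving $X$ towards the core has rank $d_c$. Hence $\Delta_M(X)\le|X|d_c-(|X|-1)d_c-d_c=0$.

(b) The set $X_0=X\cap G_0$ is connected. Suppose that it spans $|X_0|-1+\beta$ edges, and that $\partial$ core edges have exactly one endpoint in $X_0$. Consider a stem $e=\{p,c\}$ with $p\in X_0$. The stem and its branch contribute $r_\gamma$ to $-\Delta_N(X)$ if $c\notin X$, and at least $\rho_e-d_c$ if $c\in X$. By \eqref{eq:core} and \eqref{eq:stem},
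\[
-\frac{\Delta_N(X)}{D}\ \ge\ \beta-1+\frac23\,\partial+\sum_{e\se X_0}\Bigl(1-\frac{2}{m_e-1}\Bigr)+\sum_{\text{stems $e$ at }X_0}\Bigl(1-\frac1{\lfloor m_e/2\rfloor}\Bigr),
\]
where $m_e$ is the weight of $e$. The terms of both sums vanish for simple edges and are positive for heavy edges. A heavy stem contributes at least $\frac12$, with equality exactly for the weights $4$ and $5$.

If $\beta\ge1$, the right side is nonnegative. It could vanish only if $\beta=1$, $\partial=0$ and $G$ had no heavy edge, which we have excluded. If $\beta=0$, then at least two edges of $G_1$ have exactly one endpoint in $X_0$, because core vertices have degree at least $2$ in $G_1$. Each of them contributes at least $\frac12$, so the right side is again nonnegative. It vanishes only if $\partial=0$, all core edges are simple, and there are exactly two heavy stems, each of weight $4$ or $5$. Then $G$ is as in Theorem \ref{thm:dimensions}(b).
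\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimensions}]
On a simple edge, both return maps of an $A$-module are the identity. So every non-scalar arrow lies on a heavy edge.

(a) Suppose that $M$ is simple and not thin, so that $M$ is admissible. By Lemma \ref{lem:spine}, $G_M$ is not a tree. Hence $G_M$ has exactly one cycle and all arrows are scalar. Then $M$ has shape $\tilde A$, contrary to Theorem \ref{thm:main}.

(b) Let $M$ be simple and not thin. By Lemma \ref{lem:spine}, the two heavy edges are the end edges of a spine of $G_M$. Their return maps are killed by $x(x-2)$ or by $x^2-3x+1$. So $M$ has shape $\tilde D$, and all $d_s\le2$ by Theorem \ref{thm:main}.

In this case all core edges are simple, and we may take $D=2$ in the construction of $N$. Then $N$ is admissible by Lemma \ref{lem:construction}. It is not thin, its dimensions are at most $2$, and $G_N$ is a tree. By Theorem \ref{thm:main}, $\calx(N)$ contains simple modules with $1-\ip{N,N}\ge1$ parameters.

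(c) On an edge of odd weight both maps of an $A$-module are invertible, because $h_m(0)=\pm1$. So $d_s$ is constant on each odd component, and $g$ divides the dimension of every module.

For the converse, we may replace each weight $\infty$ by $6$. This keeps $G$ in case (c) and does not change $g$, and every module for the new diagram is a module for the old one. Thus $N$ is defined.

For each odd component $O$ we construct a balanced module $Z_O$. Let $Y_O$ be a thin module with support $O$ that has zero maps on the even edges and is $L_\gamma(\lambda)$, for a root $\lambda$ of $h_m$, on each odd edge in $O$. If $O$ meets the core, then $Y_O$ is balanced and we set $Z_O=Y_O$. Otherwise $O$ is a branch whose stem $\gamma:p\ra c$ has even weight $m$. Let $O'$ be the odd component of $p$, and let $\lambda$ be a root of $h_m$. We obtain $Z_O$ from $Y_{O'}^{\oplus2}\oplus Y_O$ by replacing its restriction to this stem with
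\[
K[x]/(x(x-\lambda))\ \rightleftarrows\ K[x]/(x-\lambda),
\]
where the maps are the projection and multiplication by $x$. Both have rank $1$, so $Z_O$ is a balanced $A$-module of dimension $2|O'|+|O|$. Since $O'$ meets the core, the numbers $\dim Z_O$ generate the group $g\Z$.

It follows that there is a finite set of balanced modules $Z$, all direct sums of modules $Z_O$, whose dimensions represent all multiples of $g$ modulo $\dim N$. Every large multiple $n$ of $g$ is then the dimension of a module
\[
M=N^{\oplus k}\oplus Z,
\]
where $Z$ is in this finite set and $k\ra\infty$ as $n\ra\infty$. Each $\rho_e$ is superadditive on direct sums, so $\Delta_M\le k\Delta_N+\Delta_Z$. By Lemma \ref{lem:construction}, for large $k$ we have $\Delta_M(X)<0$ whenever $X$ meets the core, and $\Delta_M(X)\le0$ for all other $X$. Since $M$ is balanced and $Q_M=Q$, it is admissible, and \eqref{eq:cut} is strict for $X=S$. By Theorem \ref{thm:main}, $\calx(M)$ contains simple modules, and their number of parameters is
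\[
1-\ip{M,M}=-k^2\ip{N,N}+O(k).
\]
Lemmas \ref{lem:levels}(b) and \ref{lem:construction} give $\ip{N,N}\le\Delta_N(S)<0$. As $k=n/\dim N+O(1)$, part (c) follows.

For the last assertion, it remains to consider the diagrams in (a). If $G$ is a tree, then a thin simple module $M$ is determined by $G_M$ and by the nonzero scalars $\ell_\gamma$ on its edges. These scalars are roots of the polynomials $h_m$ on the edges of finite weight, and they are arbitrary on an edge of infinite weight. So there are finitely many simple modules exactly when all weights are finite. If $G$ has one cycle, then the thin module $M$ with full support and identity maps is simple and has $\ip{M,M}=0$. Hence $\calx(M)$ contains a one-parameter family of simple modules.
\end{proof}

\end{document}
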